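\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title[Beyond the commutative core]{Beyond the commutative core of a Leavitt path algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The commutative core is a maximal commutative subalgebra of a Leavitt path algebra which detects injectivity of representations. We study all maximal commutative subalgebras. Over a field $K$ we show that each of them consists of affine curves and an algebraic part, as the core does, and we determine up to isomorphism the reduced ones and the finitely generated ones in the Leavitt algebra $L_K(1,2)$. Over any nonzero commutative ring $R$ we characterize those which satisfy the uniqueness theorem, and we prove that commuting elements are algebraically dependent. In particular $L_R(1,2)\otimes L_R(1,2)$ does not embed in $L_R(1,2)$.
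\end{abstract}

\maketitle

\section{Introduction}

A graph $E$ and a commutative unital ring $R$ determine a Leavitt path algebra $L_R(E)$, the algebraic counterpart of a graph $C^*$-algebra (see \cite{AAS,T}). The graph with one vertex and two loops gives the Leavitt algebra $L_R(1,2)$, which contains the Leavitt path algebra of every countable graph \cite{BS1}.

Following the analytic work of Nagy and Reznikoff \cite{NR}, Gil Canto and Nasr-Isfahani introduced the commutative core $M_R(E)$. It is spanned by the diagonal idempotents and by Laurent polynomial rings coming from the cycles without exits. They proved that $M_R(E)$ is the centralizer of the diagonal and is maximal commutative \cite[Theorem 4.13]{GN}, and that a representation which is injective on $M_R(E)$ is injective \cite[Theorem 5.2]{GN}. These results were carried over to Kumjian-Pask algebras in \cite{CGN}, and to groupoid algebras in \cite{CEP,HL,CGS}. In all these papers the subalgebra is the centralizer of the diagonal. Further families of maximal commutative subalgebras were constructed in \cite{BCWZ,CMZ}.

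Much less was known about an arbitrary commutative subalgebra. For instance, it was an open problem whether $L_K(1,2)$ contains $L_K(1,2)\otimes L_K(1,2)$ for a field $K$ (see \cite{BS2} and \cite[Question 2.8]{BHN}), and such an embedding would give a polynomial subalgebra in two variables. Brownlowe and S{\o}rensen excluded unital $*$-embeddings over $\mathbb Z$, using that commuting elements of Thompson's group $V$ are algebraically dependent \cite{BS2}. Here we give a structure theorem and a uniqueness theorem for all maximal commutative subalgebras, and the embedding problem is solved along the way.

We now outline the contents. Section 2 fixes notation and lists the results that we quote. In Section 3 we prove that the centralizer of any $a\in L_K(E)$ becomes a finitely generated module over $K[a]$ once a single polynomial in $a$ is inverted (Theorem \ref{Centralizer}). This is a counterpart of the centralizer theorems of Amitsur for differential operators \cite{Am} and of Bergman for free algebras \cite{B}.

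In Section 4 we deduce that every commutative subalgebra of $L_K(E)$ is \emph{core-like} (Theorem \ref{Structure}). Its irreducible components are points and affine curves, and each element satisfies one polynomial equation on all of them apart from finitely many curves. It follows that commuting elements are algebraically dependent over any coefficient ring, and that no tensor power of $L_R(1,2)$ embeds in a smaller one (Corollaries \ref{Dependent} and \ref{Tensor}).

Section 5 contains the converse, which is our main result (Theorem \ref{Classification}). A nonzero unital commutative $K$-algebra which is reduced or finitely generated occurs as a maximal commutative subalgebra of $L_K(1,2)$ exactly when it is core-like, has countable dimension, and has no nonzero finite-dimensional ideal. We do not classify the maximal commutative subalgebras which are neither reduced nor finitely generated.

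In Section 6, for arbitrary $R$ and $E$, we show that a maximal commutative subalgebra detects injectivity if and only if it meets every nonzero graded ideal (Theorem \ref{Uniqueness}). The uniqueness theorem for $M_R(E)$ is a special case.

\section{Preliminaries}

Throughout, $K$ is a field, $R$ is a nonzero commutative ring with unit, and $E=(E^0,E^1,r,s)$ is an arbitrary graph. The algebra $L_R(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
$$s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),$$
and to $v=\sum_{s(e)=v}ee^*$ whenever $s^{-1}(v)$ is finite and nonempty. It is spanned by the elements $\mu\nu^*$ with $\mu,\nu$ paths, and it is $\mathbb Z$-graded by $l(\mu)-l(\nu)$, where $l$ denotes length. If $\lambda$ is a cycle without exits based at $v$, then $vL_R(E)v\cong R[x,x^{-1}]$ through $\lambda\mapsto x$. The centralizer of a subset $X$ is denoted by $C(X)$. Countable includes finite.

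We will use the following two results.

\begin{theorem}[{\cite[Theorem 5.1]{GN}, \cite[Theorem 2.2.11]{AAS}}]\label{Reduction}
If $0\ne a\in L_R(E)$, there are paths $\mu,\nu$ such that $\mu^*a\nu$ is nonzero and is either a scalar multiple of a vertex or a Laurent polynomial in a cycle without exits.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{BS1}}]\label{BS}
If $E$ is countable, then $L_R(E)$ embeds in $L_R(1,2)$ as an $R$-algebra.
\end{theorem}

\begin{remark}\label{Countable}
For any $E$, a countable subset of $L_R(E)$ lies in a subalgebra which embeds in $L_R(1,2)$. Indeed, the vertices and edges involved lie in a countable subgraph $E'$ in which each vertex emits all its edges if it has finitely many, and infinitely many of them otherwise. The natural map $L_R(E')\to L_R(E)$ is graded and kills no nonzero multiple of a vertex, so it is injective by the Graded Uniqueness Theorem \cite[Theorem 5.3]{T}.
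\end{remark}

We write $L=L_K(1,2)$ and call the two loops $e_1,e_2$, so that paths are words in $e_1,e_2$. By Theorem \ref{Reduction}, for $0\neq z\in L$ there are $y,y'\in L$ with $yzy'=1$. The words of any fixed length are a basis of $L$ as a right $L$-module. Hence $L\cong L^d$ as right modules and $L\cong\mathbb M_d(L)$ as algebras for all $d\ge1$. Moreover, if $q$ is the sum of $ww^*$ over some but not all of the words $w$ of a given length, then $(1-q)L$ has a basis of any finite positive cardinality.

\begin{lemma}\label{Basic}
\begin{itemize}
\item[(i)] The centralizer of $e_1$ in $L$ is the polynomial ring $K[e_1]$.
\item[(ii)] If $c\in L$, then $(e_2^me_1)^*c\,(e_2^me_1)\in K$ for all large $m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The centralizer is graded, so let $c\in C(e_1)$ be homogeneous. Then $c=(e_1^*)^mce_1^m$ for all $m$. For large $m$, the element $(e_1^*)^m\mu\nu^*e_1^m$ is zero unless $\mu$ and $\nu$ are powers of $e_1$, in which case it is a power of $e_1$ or of $e_1^*$. So $c$ is a scalar multiple of such a power. For $d>0$ the commutator of $(e_1^*)^d$ and $e_1$ is $(1-e_1e_1^*)(e_1^*)^{d-1}\ne0$.

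(ii) If $m>l(\mu),l(\nu)$, then $(e_2^me_1)^*\mu\nu^*(e_2^me_1)$ is $1$ when $\mu=\nu$ is a power of $e_2$, and is $0$ otherwise.
\end{proof}

Let $\mathcal H$ be the vector space with basis the right-infinite words in which $e_1$ occurs finitely often. It is a left $L$-module, one of those studied in \cite{C}: $e_i$ prefixes the letter $e_i$, while $e_i^*$ removes an initial $e_i$ and kills the other words. It is faithful because $L$ is simple. It is free over $K[e_1]$, with basis the words beginning with $e_2$.

For a $K[t]$-module $M$ and $0\ne f\in K[t]$ we put $M_f=K[t,1/f]\otimes_{K[t]}M$.

\begin{definition}
The module $M$ is \emph{generically finite} if $M_f$ is finitely generated over $K[t,1/f]$ for some $f\ne0$.
\end{definition}

This property passes to submodules and quotients. After replacing $f$ by a multiple, $M_f$ is free of finite rank.

\begin{lemma}\label{Local}
If every countably generated submodule of $M$ is generically finite, then so is $M$.
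\end{lemma}

\begin{proof}
Clearly $M$ has finite rank. Let $M_0$ be a finitely generated submodule of the same rank. A generically finite torsion module has $p$-torsion for only finitely many monic irreducible $p$. This applies to all countably generated submodules of $M/M_0$, and hence to $M/M_0$. If $f$ is the product of these $p$, then $M_f=(M_0)_f$.
\end{proof}

\section{The centralizer theorem}

We begin with a result for general algebras. Passing to a rational function field in order to compare transcendence degree with homological dimension is an idea of Resco \cite{Re}. The last step of the proof is modelled on the argument of Villamayor and Zelinsky \cite{VZ} that separable algebras are finite-dimensional.

\begin{theorem}\label{Hochschild}
Let $A$ be a unital $K$-algebra with a resolution $0\to P_n\to\cdots\to P_0\to A\to0$ by projective $A$-bimodules. Let $a_1,\dots,a_n\in A$ commute, and let $C$ be their centralizer. Let $T=K[t_1,\dots,t_n]$ act on $A$ by $t_iy=a_iy$, and let $F$ be the fraction field of $T$. Then $N=F\otimes_TA$ contains a finite-dimensional $F$-subspace $W$ which is a faithful left module over $C_F=F\otimes_TC$. In particular $\dim_FC_F<\infty$.
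\end{theorem}

\begin{proof}
For an $A$-bimodule $X$, form $F\otimes_TX$ using the left action. Let $H_*(X)$ be the Koszul homology of the commuting operators $\xi\mapsto t_i\xi-\xi a_i$ on this space. They commute with the left action of $C_F$ and the right action of $C$. Since $F$ is flat over $T$, a short exact sequence of $A$-bimodules gives a long exact homology sequence of $(C_F,C)$-bimodules. The top homology is the common kernel of the operators, so $H_n(A)=C_F$.

For the free bimodule $X=A\otimes_KA$ we have $F\otimes_TX=N\otimes_F(F\otimes_KA)$, and the operators act on the second factor. On $T\otimes_KA$ they form a regular sequence, since the $i$-th is monic in $t_i$ and eliminates this variable. The quotient is $A$, with $t_i$ acting as right multiplication by $a_i$. Localizing, we obtain
$$H_j(A\otimes_KA)=0\quad(j>0),\qquad H_0(A\otimes_KA)=N\otimes_F(A\otimes_TF).$$
Thus $H_j$ vanishes on projective bimodules for $j>0$, and the connecting maps of the resolution compose to an injection $H_n(A)\to H_0(P_n)$. As $P_n$ is a summand of a free bimodule, we get an injective map of $(C_F,C)$-bimodules
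$$\psi:C_F\longrightarrow N\otimes_FN',$$
where $N'$ is a direct sum of copies of $A\otimes_TF$. Here $C_F$ acts on the factor $N$ and $C$ acts on the factor $N'$.

Write $\psi(1)=\sum_{j=1}^du_j\otimes v_j$ with the $v_j$ linearly independent, and let $W$ be the span of the $u_j$. For $c\in C$,
$$\sum_jcu_j\otimes v_j=\psi(c)=\sum_ju_j\otimes v_jc\in W\otimes_FN',$$
so $cu_j\in W$ for every $j$. Hence $W$ is a $C_F$-module. If $c\in C_F$ kills $W$, then $\psi(c)=0$, and so $c=0$.
\end{proof}

The next lemma is well known. We include the short proof.

\begin{lemma}\label{Resolution}
The algebra $L^{\otimes n}$ has a free bimodule resolution of length $n$.
\end{lemma}

\begin{proof}
Resolutions can be tensored over $K$, so let $n=1$. Let $P$ be the free bimodule on $\varepsilon_1,\varepsilon_2$, and define $j:P\to L\otimes L$ by $j(\varepsilon_i)=e_i\otimes1-1\otimes e_i$. The formulas $\partial e_i=\varepsilon_i$ and $\partial e_i^*=-\sum_ke_i^*\varepsilon_ke_k^*$ respect the relations of $L$, so they define a derivation $\partial:L\to P$. The identity $j(\partial b)=b\otimes1-1\otimes b$ holds on generators, hence for all $b$. Therefore the image of $j$ is the kernel of the multiplication $L\otimes L\to L$. Finally, $u\otimes v\mapsto-u\,\partial v$ is a left inverse of $j$.
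\end{proof}

To invert only one polynomial we need a generic freeness statement. Its proof combines leading word reduction with the passage between modules over the free algebra and over $L$ (compare \cite{Ar}).

\begin{lemma}\label{Free}
Let $a\in L$, and let $t$ act on $L$ as left multiplication by $a$. Then $L_f$ is a free $K[t,1/f]$-module for some $f\ne0$.
\end{lemma}

\begin{proof}
Let $F=K(t)$ and let $\Lambda=K\langle e_1,e_2\rangle\subseteq L$. A ring as a subscript denotes extension of scalars from $K$. Put $\xi=t-a$. For $S=K[t,1/f]$ we have $L_f\cong L_S/\xi L_S$.

If $m$ is large, then $\xi\mu\in\Lambda_F$ for all words $\mu$ of length $m$, and $\xi=\sum_\mu(\xi\mu)\mu^*$. So for some $\ell$ the right ideal $\xi L_F$ is generated by
$$G=\{g\in\xi L_F\cap\Lambda_F:\deg g\le\ell\}.$$
Order words by length and then lexicographically. Among the leading words of nonzero elements of $G$, let $\pi_1,\dots,\pi_k$ be those minimal for the prefix order. Choose monic $g_i\in G$ with leading word $\pi_i$. Induction on the leading word gives $G\subseteq\sum g_i\Lambda_F$. Choose $f$ so that $g_i\in\Lambda_S$ and $\sum g_iL_S=\xi L_S$, and put $I=\sum g_i\Lambda_S$.

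Call a word \emph{normal} if no $\pi_i$ is a prefix of it. Every other word is the leading word of exactly one $g_i\mu$. Hence $M=\Lambda_S/I$ is free over $S$ on the normal words. We have ascending unions
$$L_S=\bigcup_m\bigoplus_{l(\mu)=m}\Lambda_S\mu^*,\qquad \xi L_S=\bigcup_m\bigoplus_{l(\mu)=m}I\mu^*.$$
So $L_f$ is the direct limit of $M\to M^2\to M^4\to\cdots$, where each map is a direct sum of copies of
$$\delta:M\to M^2,\qquad\delta(y)=(ye_1,ye_2).$$
It suffices to make $\delta$ injective with free cokernel.

Splitting the normal words by length writes $\delta$ as the direct sum of maps $M^{<\ell}\to(M^{\le\ell})^2$ and $M^{\ge\ell}\to(M^{>\ell})^2$. The second is injective with free cokernel, because every extension of a normal word of length at least $\ell$ is normal. Let $y$ be a combination of normal words in the kernel of the first. Then $y=(ye_1)e_1^*+(ye_2)e_2^*\in\xi L_F$, so $y\in G$. No leading word of an element of $G$ is normal, so $y=0$. The cokernel of the first map is finitely generated, so it becomes free when $f$ is replaced by a suitable multiple.
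\end{proof}

We come to the main result of this section.

\begin{theorem}\label{Centralizer}
Let $E$ be a graph and $a\in L_K(E)$. Let $t$ act on $C(a)$ as multiplication by $a$. Then there is $0\ne f\in K[t]$ such that $C(a)_f$ is a free $K[t,1/f]$-module of finite rank.
\end{theorem}

\begin{proof}
We must show that $C=C(a)$ is generically finite. By Remark \ref{Countable} and Lemma \ref{Local} we may assume that $L_K(E)=L$. Take $f$ from Lemma \ref{Free} and put $S=K[t,1/f]$. Take $W\subseteq N$ from Theorem \ref{Hochschild}, which applies with $n=1$ by Lemma \ref{Resolution}. As $L_f$ is free, we have $L_f\subseteq N$ and $C_f\subseteq C_F$. The $S$-module $W_0=W\cap L_f$ involves only finitely many basis vectors of $L_f$, so it is finitely generated. It spans $W$ and is stable under $C_f$. Therefore $C_f$ embeds in the finitely generated $S$-module ${\rm End}_S(W_0)$.
\end{proof}

\section{The structure of commutative subalgebras}

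In this section we translate Theorem \ref{Centralizer} into a description of commutative subalgebras.

\begin{definition}
A commutative $K$-algebra $B$ is \emph{core-like} if, for every $a\in B$, it is generically finite as a $K[t]$-module with $t$ acting as $a$.
\end{definition}

Adjoining a unit preserves this property, so it is enough to describe the unital ones. For such $B$, a \emph{curve} is a prime ideal which is not maximal. The \emph{support} of $b\in B$ is the set of minimal primes not containing $b$. We denote by $J(B)$ the ideal of all elements whose support is a finite set of curves.

\begin{theorem}\label{Structure}
For every graph $E$, every commutative subalgebra of $L_K(E)$ is core-like. Every unital core-like algebra $B$ has the following properties:
\begin{itemize}
\item[(i)] every curve $Q$ is a minimal prime, and $B/Q$ is a finitely generated domain of dimension one; in particular $B$ has Krull dimension at most one;
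\item[(ii)] $B/J(B)$ is reduced and algebraic over $K$.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{Centralizer}, since $B\subseteq C(a)$ for $a\in B$.

(i) Let $Q$ be a prime. If $D=B/Q$ is algebraic, it is a field. Otherwise choose $a\in B$ transcendental modulo $Q$, and $f$ with $B_f$ finitely generated over $K[t,1/f]$. Then $Q$ comes from a prime of the finite-dimensional $K(t)$-algebra $K(t)\otimes_{K[t]}B$, so it is minimal. Also $D_f$ is a finitely generated domain of dimension one. Hence there are only finitely many places of its function field at which some element of $D$ has a pole. Choose a finitely generated subalgebra $D_0\subseteq D$ with the same fraction field and the same poles. Every valuation ring containing $D_0$ contains $D$. So $D$ lies in the normalization of $D_0$, which is a finite $D_0$-module. Thus $D$ is finitely generated of dimension one.

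(ii) The ideal $J(B)$ is clearly radical. Given $a$, choose $f$ with $B_f$ free of finite rank. The support of $f(a)$ corresponds to the set of minimal primes of $B_f$, which is finite. These primes consist of zero divisors, so they meet $K[t]$ trivially. By the proof of (i) they are curves. Hence $f(a)\in J(B)$.
\end{proof}

\begin{remark}\label{Affine}
A reduced core-like algebra is thus an extension of an algebraic algebra by an ideal $J(B)\subseteq\bigoplus_QB/Q$, where $Q$ runs over the curves. For the core $M_K(E)$ this ideal is the direct sum of the Laurent polynomial rings of \cite[Remark 4.7]{GN}, and the quotient is spanned by idempotents.

A finitely generated commutative algebra is core-like if and only if its Krull dimension is at most one. Indeed, in dimension at most one $K(t)\otimes_{K[t]}B$ is finite-dimensional, so the generators become integral over $K[t,1/f]$ for some $f$.
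\end{remark}

The following consequences hold over any coefficient ring.

\begin{corollary}\label{Dependent}
Let $E_1,\dots,E_n$ be graphs. Any $n+1$ commuting elements of $L_R(E_1)\otimes_R\cdots\otimes_RL_R(E_n)$ satisfy a nonzero polynomial over $R$ without constant term.
\end{corollary}

\begin{proof}
Denote the algebra by $A_R$ and the elements by $\mathbf a=(a_1,\dots,a_{n+1})$. If $R$ is a field, Remark \ref{Countable} lets us work in $L^{\otimes n}$. By Theorem \ref{Hochschild} and Lemma \ref{Resolution}, the powers of $a_{n+1}$ are linearly dependent in $C_F$. Clearing denominators and multiplying by a suitable nonzero element of $T$ gives the polynomial.

In general $A_R=R\otimes_{\mathbb Z}A_{\mathbb Z}$. The elements and their commutation relations are defined over a finitely generated subring, so we may assume that $R$ is noetherian. Let $\mathfrak p$ be a minimal prime with residue field $K$. By the field case there is a polynomial $g$ over $R$, nonzero modulo $\mathfrak p$ and without constant term, such that $g(\mathbf a)$ vanishes in $A_K$. The kernel of $A_{R_{\mathfrak p}}\to A_K$ is nilpotent. So $\sigma g(\mathbf a)^m=0$ for some $m$ and some $\sigma\in R\setminus\mathfrak p$. The polynomial $\sigma g^m$ is nonzero modulo $\mathfrak p$.
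\end{proof}

\begin{corollary}\label{Tensor}
There is no embedding of $R$-algebras, unital or not, of $L_R(1,2)^{\otimes(n+1)}$ in $L_R(1,2)^{\otimes n}$. Moreover $L_R(1,2)\otimes L_R(1,2)$ embeds in no Leavitt path algebra over $R$.
\end{corollary}

\begin{proof}
The copies of $e_1$ in the $n+1$ factors commute. They are algebraically independent, because the $(n+1)$-st tensor power of $\mathcal H$, formed over $R$, is a nonzero free module over the corresponding polynomial ring. Apply Corollary \ref{Dependent}.
\end{proof}

\section{The maximal commutative subalgebras of $L_K(1,2)$}

We now show that Theorem \ref{Structure} is sharp. The finitely generated case is short.

\begin{proposition}\label{FG}
Let $B\ne0$ be a finitely generated unital core-like algebra with no nonzero finite-dimensional ideal. Then $B$ is isomorphic to a maximal commutative subalgebra of $L$.
\end{proposition}

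\begin{proof}
The algebra $B$ has Krull dimension one, so it is a finite module over a polynomial subalgebra $K[x]$. Its torsion submodule is a finite-dimensional ideal, so $B$ is free, say of rank $d$. Setting $x=e_1$, the regular representation gives
$$B\subseteq\mathbb M_d(K[e_1])\subseteq\mathbb M_d(L)\cong L.$$
A matrix commuting with $B$ commutes with the scalar matrix $e_1$, so it lies in $\mathbb M_d(K[e_1])$ by Lemma \ref{Basic}. It is then a $B$-linear endomorphism of $B$, so it belongs to $B$.
\end{proof}

Until the end of Proposition \ref{Maximal}, $B\ne0$ is a reduced unital core-like algebra of countable dimension with no nonzero finite-dimensional ideal, and $J=J(B)$. Now $B$ may have infinitely many components, so the element $x$ has to be found outside $B$.

Since $B$ is reduced, it embeds in $\prod_QB/Q$, where $Q$ runs over the minimal primes. If $Q$ belongs to the finite support of some $b$, then a multiple of $b$ has support $\{Q\}$: multiply by an element of $Q'\setminus Q$ for each other $Q'$ in the support. By Theorem \ref{Structure}(ii) this applies to every curve $Q$. The elements supported in $\{Q\}$ then map onto a nonzero ideal of $B/Q$, which has finite codimension. If $B/Q$ is finite over $K[u]$, this ideal contains a nonconstant polynomial in $u$. So we can fix $x_Q\in B$ with support $\{Q\}$ such that $B/Q$ is finite over $K[x_Q]$.

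\begin{definition}
For a curve $Q$, let $D_Q=B/Q$. For any other minimal prime $Q$, let $D_Q=(B/Q)[x_Q]$, where $x_Q$ is an indeterminate. Put
$$x=(x_Q)_Q\in\prod_QD_Q,\qquad V=B[x]\subseteq\prod_QD_Q.$$
The \emph{support} of $v\in V$ is the set of $Q$ at which its component is nonzero.
\end{definition}

Each $D_Q$ is a domain and a free $K[x]$-module, of finite rank if $Q$ is a curve. So $V$ is reduced and torsion-free over $K[x]$. Below, rank and finite generation refer to $K[x]$ unless we say otherwise.

\begin{lemma}\label{V}
\begin{itemize}
\item[(i)] Every submodule of $V$ of finite rank is finitely generated.
\item[(ii)] An element of $V$ supported on a finite set of curves lies in $J$. For $g\in J$, the module $gV$ is finitely generated.
\item[(iii)] If $V'$ is an ideal of $V$ and $V/V'$ is finitely generated, then $Y=\{v\in V:(B\cap V')v=0\}$ is supported on a finite set of curves.
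\item[(iv)] Every ideal of $V$ of finite rank is contained in $J$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The linear maps $V\to K[x]$ separate points, so a submodule of finite rank embeds in some $K[x]^d$.

(ii) Let $v=\sum_ib_ix^i$, with $b_i\in B$, have finite support. Modulo all but finitely many $Q$ the $b_i$ are algebraic over $K$, whereas $x_Q$ is transcendental. Hence every $b_i$ has finite support. If $v$ is supported on curves, then so is every $b_i$, that is, $b_i\in J$. For $b\in J$ we have $xb=(\sum_Qx_Q)b\in J$, with the sum taken over the support of $b$. Thus $v\in J$. The module $gV$ embeds in the product of the finitely many $D_Q$ with $g\notin Q$.

(iii) The ring $B/(B\cap V')$ embeds in the finitely generated $K$-algebra $V/V'$. Its minimal primes are therefore contractions of the finitely many minimal primes of $V/V'$. So only finitely many minimal primes $Q$ of $B$ contain $B\cap V'$, and $Y$ is supported on these. Suppose that one of them is not a curve and lies in the support of some $v=\sum b_ix^i\in Y$. The field $B/Q$ embeds in a finitely generated domain, so it is finite-dimensional by the Nullstellensatz. By the proof of (ii), $Q$ lies in the finite support of some $b_i$. Hence some $b\in B$ has support $\{Q\}$. Then $Bb\cong B/Q$ is a nonzero finite-dimensional ideal, a contradiction.

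(iv) If $Z$ is such an ideal and $V'$ is its annihilator, then $V/V'$ embeds in ${\rm End}_{K[x]}(Z)$. Apply (i), (iii) and (ii).
\end{proof}

If $J=B$, then $V=B$ is finite over $K[x]$ by (ii), and Proposition \ref{FG} applies. So we also assume that $J\ne B$. Write $B$ as the union of finitely generated subalgebras $K=B_0\subseteq B_1\subseteq\cdots$, and put
$$J_k=J\cap B_k,\qquad A_k=B_k/J_k.$$
By Theorem \ref{Structure}(ii), $K=A_0\subseteq A_1\subseteq\cdots$ are finite products of finite extensions of $K$. The next lemma plays the role of the Weyl-von Neumann diagonalization of operator theory.

\begin{lemma}\label{Decomposition}
There is a decomposition $V=\bigoplus_{k\ge0}U_k$ into finitely generated $K[x]$-modules such that, for every $k$:
\begin{itemize}
\item[(i)] $V_k=\bigoplus_{l<k}U_l$ is stable under $B_k$;
\item[(ii)] $U_k$ is stable under $B_k$, and its annihilator in $B_k$ is $J_k$.
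\end{itemize}
\end{lemma}

\begin{proof}
We construct decompositions $V=V_k\oplus V^k$ into $B_k[x]$-modules, with $V_k$ finitely generated and $J_kV^k=0$. Start with $V_0=0$ and $V^0=V$, and suppose that the $k$-th decomposition is given. If $b\in B_k$ kills $V^k$, then $bV$ is an ideal of finite rank, so $b\in J_k$ by Lemma \ref{V}(iv). As $A_k$ is finite-dimensional, some finite set $\Sigma\subseteq V^k$ has annihilator $J_k$ in $B_k$.

Let $g_1,\dots,g_m$ generate the ideal $J_{k+1}$ of $B_{k+1}$, and let $b_1,\dots,b_d$ span $B_{k+1}$ modulo $J_{k+1}$. Consider the $A_{k+1}[x]$-module
$$N=\{v\in V:J_{k+1}v=0,\ B_{k+1}v\subseteq V^k\}\subseteq V^k.$$
The map $v\mapsto((g_iv)_i,(b_jv+V^k)_j)$ embeds $V/N$ in $\bigoplus_ig_iV\oplus(V/V^k)^d$, so $V/N$ is finitely generated. Choose a finitely generated module $W$ with $W+N=V$ which contains $V_k$, $\Sigma$, and the $k$-th member of a fixed sequence spanning $V$. Let
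$$V_{k+1}=\{v\in V:pv\in B_{k+1}W\text{ for some }0\ne p\in K[x]\}.$$
This is a $B_{k+1}[x]$-module. It has finite rank because $B_{k+1}W\subseteq\sum b_jW+\sum g_iV$, so it is finitely generated by Lemma \ref{V}(i).

The ring $A_{k+1}[x]$ is a finite product of principal ideal domains. Over such a domain, a countably generated torsion-free module is free if its submodules of finite rank are finitely generated (Pontryagin's criterion). So each component of $N$ is free. The submodule $N\cap V_{k+1}$ is finitely generated with torsion-free quotient, so it has an $A_{k+1}[x]$-complement $V^{k+1}$ in $N$. Then $V=V_{k+1}\oplus V^{k+1}$.

Put $U_k=V_{k+1}\cap V^k$. It is a $B_k[x]$-module containing $\Sigma$, and $V_{k+1}=V_k\oplus U_k$. Since $\bigcup_kV_k=V$, the lemma follows.
\end{proof}

Note that $V^k=\bigoplus_{l\ge k}U_l$. From now on $x$ acts on $L$ and on $\mathcal H$ as left multiplication by $e_1$.

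\begin{proposition}\label{Representation}
There are a unital homomorphism $\Pi:B\to L$, bases $\mathcal T_k$ of $A_k$ over $K$, and isomorphisms of $(B_k,L)$-bimodules
$$\Theta_k:(V_k\otimes_{K[x]}L)\oplus(A_k\otimes_KL)\longrightarrow L,$$
where $B_k$ acts on $L$ through $\Pi$, with the following properties:
\begin{itemize}
\item[(i)] $\Theta_{k+1}$ agrees with $\Theta_k$ on $V_k\otimes L$;
\item[(ii)] the elements $\gamma_\tau=\Theta_k(\tau\otimes1)$, $\tau\in\mathcal T_k$, are distinct words of equal length, each containing $e_1$ at least $k$ times;
\item[(iii)] if $q_k=\sum_{\tau\in\mathcal T_k}\gamma_\tau\gamma_\tau^*$, then $q_0=1$, $q_kq_{k+1}=q_{k+1}$ and $\Theta_{k+1}(U_k\otimes L)=(q_k-q_{k+1})L$;
\item[(iv)] for each $c\in L$ there is $k$ such that $\gamma_\tau^*c\gamma_{\tau'}\in K$ for all $\tau,\tau'\in\mathcal T_k$.
\end{itemize}
\end{proposition}

\begin{proof}
We first construct the $\Theta_k$ as isomorphisms of right $L$-modules, keeping each element of $\mathcal T_k$ inside a simple factor of $A_k$. Let $\Theta_0$ be the identity and $\mathcal T_0=\{1\}$, and suppose that step $k$ is done.

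By Lemma \ref{Decomposition}, $U_k\cong\overline U_k\otimes_KK[x]$ for a faithful finite-dimensional $A_k$-module $\overline U_k$. Hence $U_k\otimes_{K[x]}L\cong\overline U_k\otimes_KL$. For each simple factor $\kappa$ of $A_k$, choose a $\kappa$-basis $\mathcal U_\kappa$ of $\kappa\overline U_k$. It is nonempty by faithfulness. Choose also a $\kappa$-basis $\mathcal E_\kappa$ of $\kappa A_{k+1}$ whose elements lie in simple factors of $A_{k+1}$.

By Lemma \ref{Basic}(ii) there is $m$ such that
$$(e_2^me_1)^*\gamma_\tau^*\mu\nu^*\gamma_{\tau'}(e_2^me_1)\in K$$
for all $\tau,\tau'\in\mathcal T_k$ and all words $\mu,\nu$ of length at most $k$. For $\epsilon\in\bigcup_\kappa\mathcal E_\kappa$ choose distinct words $w_\epsilon$ of equal length, all beginning with $e_2^me_1$. For each $\kappa$ choose a basis $(w_u)_{u\in\mathcal U_\kappa}$ of the right $L$-module $(1-\sum_{\epsilon\in\mathcal E_\kappa}w_\epsilon w_\epsilon^*)L$. Then $(w_\zeta)_{\zeta\in\mathcal U_\kappa\cup\mathcal E_\kappa}$ is a basis of $L$. Therefore
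$$\theta_k(\lambda\zeta\otimes y)=\lambda\otimes w_\zeta y\qquad(\lambda\in\kappa,\ \zeta\in\mathcal U_\kappa\cup\mathcal E_\kappa,\ y\in L)$$
defines an isomorphism of $(A_k,L)$-bimodules $(\overline U_k\oplus A_{k+1})\otimes_KL\to A_k\otimes_KL$.

Put $\Theta_{k+1}=\Theta_k\circ({\rm id}\oplus\theta_k)$. Let $\mathcal T_{k+1}$ consist of the products $\tau\epsilon$ with $\tau\in\mathcal T_k\cap\kappa$ and $\epsilon\in\mathcal E_\kappa$, for all $\kappa$. Then $\gamma_{\tau\epsilon}=\gamma_\tau w_\epsilon$ and $\Theta_{k+1}(\tau u\otimes1)=\gamma_\tau w_u$. This gives (i)--(iii), and the choice of $m$ gives (iv).

For $b\in B_k$, the map $\Theta_kb\,\Theta_k^{-1}$ is right $L$-linear, so it is left multiplication by some $\Pi(b)\in L$. This element does not depend on $k$, because ${\rm id}\oplus\theta_k$ is $B_k$-linear.
\end{proof}

\begin{proposition}\label{Maximal}
The map $\Pi$ is injective, and $\Pi(B)$ is a maximal commutative subalgebra of $L$.
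\end{proposition}

\begin{proof}
By Proposition \ref{Representation}(ii), each vector of $\mathcal H$ is killed by $q_k$ for large $k$. Tensoring the $\Theta_k$ with $\mathcal H$ over $L$, and using parts (i) and (iii), we obtain an identification of $B$-modules
$$\mathcal H=V\otimes_{K[x]}\mathcal H,\qquad(1-q_k)\mathcal H=V_k\otimes\mathcal H,\qquad q_k\mathcal H=V^k\otimes\mathcal H.$$
Since $\mathcal H$ is free over $K[x]$, the module $V\otimes\mathcal H$ is a direct sum of copies of $V$. In particular $\Pi$ is injective, and we omit it from the notation. Let $c\in L$ commute with $B$. We show in four steps that $c\in B$.

(a) \emph{We may assume that $q_kcq_k=0$ for some $k$.} Take $k$ as in Proposition \ref{Representation}(iv). Then $q_kcq_k$ acts on $q_kL\cong A_k\otimes_KL$ as $c'\otimes1$ with $c'\in{\rm End}_K(A_k)$. The map $c'$ commutes with $A_k$, so it is multiplication by the class of some $b\in B_k$. Replace $c$ by $c-b$.

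(b) \emph{For some $l$, the element $c$ kills $V^l\otimes\mathcal H$.} For $l\ge k$, the space $c(V^l\otimes\mathcal H)$ lies in $V_k\otimes\mathcal H$, is stable under $B_l$, and is killed by $J_l$. Hence it lies in $Z_l\otimes\mathcal H$, where
$$Z_l=\{v\in V:J_lv=0,\ B_lv\subseteq V_k\}.$$
The $Z_l$ are decreasing submodules of $V_k$ with torsion-free quotients. Comparing ranks, they are eventually equal to
$$Z=\{v\in V:Jv=0,\ Bv\subseteq V_k\}.$$
This is an ideal of $V$ of finite rank, so $Z\subseteq J$ by Lemma \ref{V}(iv). Then $Z^2=0$, and $Z=0$ because $V$ is reduced.

(c) \emph{The element $c$ commutes with the operator $X=x\otimes1$.} By (b), $c$ kills $V'\otimes\mathcal H$, where $V'=BV^l$ is an ideal of $V$ with $V/V'$ finitely generated. So $bc=cb=0$ for $b\in B\cap V'$. Thus the image of $c$ lies in $Y\otimes\mathcal H$, with $Y$ as in Lemma \ref{V}(iii). In particular $Y$ is finitely generated and contained in $J$. Let $z\in B$ be the sum of the $x_Q$ over a finite set of curves supporting $Y$. Then $(x-z)Y=0$ and $z(x-z)=0$. It follows that $Xc=zc=cz$ and
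$$Xc(X-z)=cz(X-z)=0.$$
As $X$ is injective, $cX=cz=Xc$.

(d) \emph{The element $c$ lies in $B$.} Choose a $K[x]$-basis $(v_i)$ of $V$ which is a union of bases of the $U_m$. Write $c$ as a matrix with respect to $\mathcal H=\bigoplus_iv_i\otimes\mathcal H$. The inclusion and the projection belonging to $v_i\in V_m$ are induced, through $\Theta_m$, by right $L$-linear endomorphisms of $L$. So the entries of the matrix are elements of $L$. They commute with $e_1$ by (c) and the faithfulness of $\mathcal H$, so they lie in $K[e_1]$ by Lemma \ref{Basic}. Only finitely many rows are nonzero, because $Y$ is finitely generated. Hence $c=c_0\otimes1$ for a $K[x]$-linear map $c_0:V\to Y$ which commutes with $B$. Since $V=B[x]$, this map is multiplication by $c_0(1)\in Y\subseteq B$.
\end{proof}

We can now state the classification.

\begin{theorem}\label{Classification}
Let $K$ be any field, and let $B\neq0$ be a unital commutative $K$-algebra which is reduced or finitely generated. Then the following are equivalent:
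\begin{itemize}
\item[(i)] $B$ is isomorphic to a maximal commutative subalgebra of $L_K(1,2)$;
\item[(ii)] $B$ is core-like, has countable dimension, and has no nonzero finite-dimensional ideal.
\end{itemize}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i) This is Propositions \ref{FG} and \ref{Maximal}.

(i) $\Rightarrow$ (ii) Let $B\subseteq L$ be maximal commutative. It has countable dimension, and it is core-like by Theorem \ref{Structure}. Suppose that it has a nonzero finite-dimensional ideal. Then some maximal ideal $\mathfrak m$ of finite codimension has a nonzero annihilator $I$. This annihilator is finite-dimensional: in the reduced case $I\cap\mathfrak m=0$, and in the finitely generated case $B$ is noetherian.

Let a bar denote extension of scalars to an algebraic closure of $K$. Then $\overline B$ is the centralizer of $B$ in $\overline L$, and $\overline I$ contains a common eigenvector $z\ne0$ of $B$. The elements of $z\overline Lz$ commute with $B$ and are killed by $\mathfrak m$, so $z\overline Lz\subseteq\overline I$. Choose $y,y'\in\overline L$ with $yzy'=1$. Then $w\mapsto zy'wyz$ is an injective linear map from $\overline L$ to the finite-dimensional space $\overline I$, a contradiction.
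\end{proof}

\begin{example}
By Theorems \ref{Structure} and \ref{Classification}, the domains which occur as maximal commutative subalgebras of $L$ are exactly the finitely generated domains of dimension one and the algebraic field extensions of countably infinite degree. Thus every integral affine curve occurs, whereas in a free algebra only the affine line does \cite{B}. The union of infinitely many coordinate axes, $K[y_1,y_2,\dots]/(y_iy_j:i\ne j)$, also occurs.
\end{example}

\begin{corollary}
A reduced unital commutative $K$-algebra of countable dimension embeds in a Leavitt path algebra over $K$ if and only if it is core-like.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{Structure}. Conversely, let $B\ne0$ be core-like and let $I_j$ be its finite-dimensional minimal ideals. They are fields and direct factors of $B$. The algebra $B'=B+\sum_jI_j[y]\subseteq B[y]$ is reduced and has countable dimension. A finite-dimensional ideal of $B'$ kills every $I_j[y]$. So it lies in $B$ and contains no $I_j$, and hence it is zero.

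An element of $B'$ agrees with some $a\in B$ outside finitely many of the direct factors $I_j[y]$, and these are core-like. If $f$ is chosen for $a$ with $B_f$ free of finite rank, then $f(a)$ kills every $I_j$, so $B'_f=B_f$. Hence $B'$ is core-like, and it embeds in $L$ by Theorem \ref{Classification}.
\end{proof}

Some hypothesis on $B$ is needed in Theorem \ref{Classification}. The subalgebra $K+e_1Le_2^*$ is maximal commutative \cite{CMZ}, and it has one-dimensional ideals. We leave open which core-like algebras occur when $B$ is neither reduced nor finitely generated.

\section{The Uniqueness Theorem for maximal commutative subalgebras}

We return to an arbitrary ring $R$ and write $A=L_R(E)$. Our aim is to decide which maximal commutative subalgebras can replace the core in \cite[Theorem 5.2]{GN}.

\begin{lemma}\label{Bimodule}
Every nonzero ideal of $A$ contains an ideal which is isomorphic, as an $A$-bimodule, to $A(\rho v)A$ for some $v\in E^0$ and $0\ne\rho\in R$.
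\end{lemma}

\begin{proof}
By Theorem \ref{Reduction} we may assume that the ideal contains a nonzero $p\in vAv\cong R[x,x^{-1}]$, where $v$ is the base of a cycle without exits. Choose such a $p$ with the fewest nonzero coefficients, and let $\rho$ be its leading coefficient. By minimality, every scalar which kills $\rho$ kills $p$. If $g\in vAv$ and $gp=0$, then the leading coefficient of $g$ kills $\rho$ and hence $p$. By induction all coefficients of $g$ kill $\rho$. Thus $p$ and $\rho v$ have the same annihilator in $vAv$.

Since the cycle has no exits, $AvA$ is spanned by the $\alpha\beta^*$ with $r(\alpha)=r(\beta)=v$. Any $w\in AvA$ equals $\sum\alpha(\alpha^*w\beta)\beta^*$, where $\alpha$ and $\beta$ run over the prefix-minimal paths occurring on the left and on the right in such an expression for $w$. So $w=0$ if and only if $\alpha^*w\beta=0$ for all paths $\alpha,\beta$ ending at $v$. For $q\in vAv$ and $y_i,z_i\in A$, the commutativity of $vAv$ gives
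$$\alpha^*\Big(\sum_iy_iqz_i\Big)\beta=q\sum_i(\alpha^*y_iv)(vz_i\beta).$$
Hence the vanishing of $\sum y_iqz_i$ depends only on the annihilator of $q$ in $vAv$. Therefore $\sum y_i(\rho v)z_i\mapsto\sum y_ipz_i$ is a well-defined isomorphism from $A(\rho v)A$ onto $ApA$.
\end{proof}

\begin{theorem}\label{Uniqueness}
Let $E$ be a graph and $R$ a commutative ring with unit. Let $B$ be a maximal commutative subalgebra of $L_R(E)$, or more generally the centralizer of any subset. Then the following are equivalent:
\begin{itemize}
\item[(i)] every ring homomorphism defined on $L_R(E)$ which is injective on $B$ is injective;
\item[(ii)] $B$ has nonzero intersection with every nonzero graded ideal;
\item[(iii)] $B$ has nonzero intersection with the ideal generated by $\rho v$, for all $v\in E^0$ and $0\ne\rho\in R$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (i) says that $B$ has nonzero intersection with every nonzero ideal, so (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii).

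(iii) $\Rightarrow$ (i) Write $B=C(X)$ and let $I$ be a nonzero ideal. By Lemma \ref{Bimodule} there is an injective bimodule map $\theta:A(\rho v)A\to I$. Choose $0\ne b\in B\cap A(\rho v)A$. For $y\in X$ we have $y\theta(b)=\theta(yb)=\theta(by)=\theta(b)y$. So $0\ne\theta(b)\in B\cap I$.
\end{proof}

The core contains the vertices, so the next statement includes the uniqueness theorem for $M_R(E)$.

\begin{corollary}
Let $B$ be any maximal commutative subalgebra of $L_R(E)$ containing $E^0$. A ring homomorphism defined on $L_R(E)$ is injective if and only if it is injective on $B$.
\end{corollary}

\begin{example}
The conditions of Theorem \ref{Uniqueness} can fail. Let $E$ consist of a loop $\lambda$ at a vertex $u$ and an edge $e$ from $u$ to a sink $w$, and put $y=\lambda+e$. Then $y^*y=1$ and $yy^*=u$, and the elements $y^i(y^*)^j$ span $L_K(E)$. The proof of Lemma \ref{Basic}(i) shows that $K[y]$ is maximal commutative. The homomorphism $L_K(E)\to K[x,x^{-1}]$ with $y\mapsto x$ is injective on $K[y]$, but it kills $w$.
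\end{example}

\end{document}
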